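\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{lemma*}{Lemma}
\newcommand{\an}{^{\mathrm a}}
\newcommand{\si}{^{\mathrm s}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ex}{\mathbf{E}\,}
\newcommand{\var}{\mathbf{Var}\,}

\title{Random bipartite planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the number of labelled bipartite planar graphs with $n$ vertices is asymptotically $\kappa\, n^{-7/2}\gamma^n n!$, where $\gamma\approx 10.205$ is given by explicit equations. We also count the connected and the 2-connected ones, and those with any given edge density between 1 and 2. Limit laws for the number of edges and of components of a random bipartite planar graph follow.
\end{abstract}

\section{Introduction}

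Our aim is to count labelled bipartite planar graphs asymptotically, and to describe a random member of this class. Unrestricted planar graphs were counted by Gim\'enez and Noy \cite{gn}, building on the work of Bender, Gao and Wormald \cite{bgw}. The bipartite case is one of the open problems in the survey \cite{icm}. The obstacle is that planar graphs are counted through their 3-connected components, and the 3-connected components of a bipartite graph need not be bipartite. Indeed, every graph becomes bipartite when all its edges are subdivided.

We start from the idea used by Noy and Ramos \cite{nr} to count planar graphs with minimum degree three. They suppress the vertices of degree two, so that a graph is recovered from its \emph{kernel} by substituting paths for edges. They then invert the substitution and carry the singular expansion through the inverse. If vertices of degree two are suppressed in a properly 2-coloured graph, the result is a graph with an arbitrary 2-colouring. When edges have weight $t$ and suppressed vertices have weight $v$, the monochromatic and the bichromatic edges of the kernel receive the weights
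\begin{equation}\label{eq:kernel}
w_0=\frac{t^2v}{1-t^2v^2},\qquad w_1=\frac{t}{1-t^2v^2}.
\end{equation}
Writing $\nu=tv$, the inverse is $\nu=w_0/w_1$ and $t=(1-\nu^2)w_1$. Arbitrary colourings, unlike proper ones, are inherited by the 3-connected components.

For maps, the link (\ref{eq:kernel}) between bipartite maps and the Ising model was used by Bousquet-M\'elou and Schaeffer \cite{bms}. Bernardi and Bousquet-M\'elou \cite{bbm} proved that the generating function of 2-coloured maps is algebraic, and parametrized it when vertices are not counted. The work closest to ours is by Noy, Requil\'e and Ru\'e \cite{nrr}, who deduced from \cite{bbm} the number of 3-connected bipartite maps with $n$ edges. Their series is algebraic of degree 26 and does not record the number of vertices, which is indispensable for labelled graphs. Bipartite series-parallel graphs, which have no 3-connected components, were treated by Ru\'e and Weller (see \cite{weller}).

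Let $g_n$, $c_n$ and $b_n$ be the numbers of arbitrary, connected and 2-connected bipartite planar graphs on the vertex set $\{1,\dots,n\}$. Graphs are simple, and neither a colouring nor an embedding is specified. We prove that
$$
g_n\sim \kappa\, n^{-7/2}\gamma^n n!,\qquad
c_n\sim \kappa_1 n^{-7/2}\gamma^n n!,\qquad
b_n\sim \kappa_2\, n^{-7/2}\gamma_2^n n!,
$$
where $\kappa,\kappa_1,\kappa_2$ are positive constants and
$$
\gamma\approx 10.205,\qquad \gamma_2\approx 9.140.
$$
Planar graphs have the same polynomial factor and growth constant $27.227$. Hence a random planar graph is bipartite with probability asymptotic to a constant times $\beta^n$, where $\beta\approx0.3748$.

The analysis is valid for every positive weight on the edges. It gives the asymptotic number of bipartite planar graphs with $n$ vertices and $k$ edges whenever $k/n$ stays in a compact subset of $(1,2)$. The number of edges in a random bipartite planar graph is asymptotically normal, with linear variance and with expectation asymptotic to $\mu n$, where $\mu\approx1.656$. The number of components minus one is asymptotically Poisson, and the probability of being connected tends to about $0.902$. The decimal values are numerical solutions of the equations in the Appendix. They come without certified error bounds, and no proof depends on them.

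The proof has two main ingredients. The first is a rational parametrization of 2-coloured maps in all three variables, which makes elimination unnecessary. The second is a comparison of the Jacobian matrices of the equations for graphs and for maps. It shows that the singularity for graphs is inherited from maps, although at a \emph{negative} value of $\nu$, where positivity of the coefficients of the map series is of no help.

Section \ref{sec:prelim} collects the tools we need, and Section \ref{sec:maps} deals with 2-coloured maps. In Section \ref{sec:equations} we write the equations for networks and compare maps with graphs. The estimates for $b_n$, $c_n$ and $g_n$ are proved in Section \ref{sec:graphs}, and the results on edges and components in Section \ref{sec:laws}. Section \ref{sec:conclude} contains some remarks and questions.

\section{Preliminaries}\label{sec:prelim}

Our reference for analytic combinatorics is \cite{fs}. Throughout, $f\an$ and $f\si$ denote functions analytic at the point under consideration.

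Let $f(x,y)$ be a series with non-negative coefficients and radius of convergence $R(y)$ in $x$, and let $\alpha>0$ be a non-integer. We say that $f$ has \emph{exponent $\alpha$ along $R$} if $R$ is positive and analytic on $(0,\infty)$, and the following hold for each $\bar y>0$.
\begin{enumerate}
\item[(S1)] Near $(R(\bar y),\bar y)$ we have $f=f\an+f\si\,(1-x/R(y))^\alpha$, with $f\si\ne0$.
\item[(S2)] $f$ extends analytically to every other point with $|x|=R(\bar y)$ and $|y|=\bar y$.
\end{enumerate}
By compactness, $f$ is then $\Delta$-analytic uniformly for $y$ near $\bar y$. Singularity analysis \cite[Chapters VI and IX]{fs} and Cauchy's bound give the next statement.

\begin{theorem}[Transfer Theorem]\label{th:transfer}
If $f$ has exponent $\alpha$ along $R$ then, uniformly in a complex neighbourhood of any $\bar y>0$,
$$
[x^n]f(x,y)=\frac{f\si(R(y),y)}{\Gamma(-\alpha)}\,n^{-\alpha-1}R(y)^{-n}\,(1+O(1/n)).
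$$
On any closed arc of the circle $|y|=\bar y$ not containing $\bar y$, this coefficient is $O((R(\bar y)+\epsilon)^{-n})$ for some $\epsilon>0$.
\end{theorem}

To move a singular expansion through an inversion we use a variant of \cite[Theorem 2.31]{drmota}. Here $u$ and $v$ are real vectors, and $E\an,E\si$ have as many components as $v$.

\begin{lemma}\label{le:implicit}
Let $E\an$, $E\si$ and $\varphi$ be real analytic at $(u_0,v_0)$. Assume that at this point $E\an=0$, $\varphi=0$, and $J=\partial E\an/\partial v$ is invertible. Let $v^0(u)$ be the local solution of $E\an=0$, and put $\psi(u)=\varphi(u,v^0(u))$. Then the real solutions near $(u_0,v_0)$ of
$$
E\an+E\si\varphi^{3/2}=0,\qquad \varphi\ge0,
$$
are the points $v=v\an(u)+v\si(u)\psi(u)^{3/2}$ with $\psi(u)\ge0$. Moreover $v\si(u_0)=-J^{-1}E\si(u_0,v_0)$, and $\varphi=\psi\,(1+O(\psi^{1/2}))$ on the solutions.
\end{lemma}

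\begin{proof}
The equation $E\an+E\si W=0$ has an analytic solution $v=v^0(u)+Wf_1(u,W)$, with $f_1(u_0,0)=-J^{-1}E\si$. We must impose $W=Z^3$ and $\varphi=Z^2$ with $Z\ge0$. This reads $Z^2=\psi(u)+Z^3f_2(u,Z^3)$ with $f_2$ analytic, that is, $\psi^{1/2}=Z(1-Zf_2)^{1/2}$. Hence $Z=\psi^{1/2}+O(\psi)$ is an analytic function of $u$ and $\psi^{1/2}$. Substitute it in $v$ and separate the even and the odd powers of $\psi^{1/2}$.
\end{proof}

Finally we need the enumeration of bipartite maps by vertex degrees. All maps are planar and rooted. Give weight $t$ to each edge and weight $x_j$ to each vertex of degree $j$, and let $\Phi(u)=\sum_{j\ge1}x_ju^{j-1}$. Let $W_k$ be the series of bipartite maps whose root vertex has degree $k$ and carries no weight, with $W_0=1$. Let $\widehat W$ be the series of bipartite maps with at least one edge in which neither end of the root edge carries a weight.

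The following result is the planar solution of the two-matrix model \cite[Chapter 8]{eynard}. We take it in the form proved by Albenque and Bouttier \cite[Section 1.3]{ab} for disks with a monochromatic and with a Dobrushin boundary. We have passed to dual maps, set their vertex weight to 1 and their face weights to $x_jt^{j/2}$, and rescaled their series and the variable $z$ by $t^{1/2}$.

\begin{theorem}\label{th:bipartite}
Let $X(z)$ and $Y(z)$ be the unique power series in $t$, with Laurent series in $z$ as coefficients, such that
\begin{equation}\label{eq:XY}
X=z+t\,[\Phi(Y)]_{\le1},\qquad Y=t/z+t\,[\Phi(X)]_{\ge0},
\end{equation}
where the brackets retain the indicated powers of $z$. Then
$$
W_k=\frac1t[z^{-1}]X^kX'Y,\qquad
\log(1+\widehat W)=\sum_{h\in\mathbb Z}h\,\bigl([z^h]\log(1-X)\bigr)\bigl([z^{-h}]\log(1-Y)\bigr).
$$
\end{theorem}

\section{Planar maps}\label{sec:maps}

A \emph{coloured map} is a map whose vertices are black or white, with black root vertex. An edge has \emph{type} 0 if its ends have the same colour, and type 1 otherwise. Let $M(x,w_0,w_1)$ be the generating function of coloured maps, where $x$ marks non-root vertices and $w_i$ marks edges of type $i$. We write $M=1+M_0+M_1$, where $M_i$ counts the maps whose root edge has type $i$. By rerooting, and exchanging the colours if necessary, the coefficients of $x^nw_0^jw_1^k$ in $M_0$ and $M_1$ are in the ratio $j:k$. Hence
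\begin{equation}\label{eq:reroot}
w_1\,\partial M_0/\partial w_1=w_0\,\partial M_1/\partial w_0.
\end{equation}

The parametrization involves the following functions of $q$, $r$ and $\nu$:
\begin{align*}
U&=1-\nu^2-2\nu r(1-q)-r^2, & L&=1+\nu q+r\,\frac{1-\nu q}{1-\nu},\\
V&=(1-q)(1-\nu q)-qr, & Q&=(1-\nu^2-\nu r)V-r\bigl(\nu(1-q)^2+r\bigr).
\end{align*}

\begin{theorem}\label{th:maps}
Let $w_1=t/(1-\nu^2)$ and $w_0=\nu w_1$. Let $q$ and $r$ be the power series in $x,t,\nu$ without constant term defined by
\begin{equation}\label{eq:param}
t=\frac{qU}{L^2},\qquad xt=\frac{rV}{L^2}.
\end{equation}
Then
\begin{equation}\label{eq:M}
M=\frac{LQ}{UV},\qquad
M_1=\frac{x}{1-\nu^2}\left(\frac{(1-\nu q)^2\bigl((1+\nu q)^2-q(1+\nu+r)^2\bigr)}{V^2}-1\right).
\end{equation}
\end{theorem}

\begin{proof}
Take $\Phi(u)=x/(1-u)+vu$ in Theorem \ref{th:bipartite}. Thus a weighted vertex has weight $x$, except that one of degree two may instead be marked and have weight $v$. Suppressing the marked vertices gives a coloured map. The bipartite map is recovered by inserting an odd number of marked vertices in each edge of type 0, and an even number in each edge of type 1. This is the substitution (\ref{eq:kernel}), with $\nu=tv$. In the maps counted by $\widehat W$ the root edge is not subdivided. Therefore
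$$
M=\sum_{k\ge0}W_k,\qquad \widehat W=\frac{tM_1}{xw_1}=\frac{(1-\nu^2)M_1}{x}.
$$

We now solve (\ref{eq:XY}). Put $c=r(1-q)$, $\zeta=Lz/U$ and
$$
\xi(\zeta)=\zeta+\frac{\nu q}{\zeta}+\frac{\nu c}{1-\nu}+\frac{c\,\zeta}{\zeta-q},\qquad
\eta(\zeta)=\xi(q/\zeta)=\frac q\zeta+\nu\zeta+\frac{\nu c}{1-\nu}+\frac{c}{1-\zeta}.
$$
We claim that $X=\xi/L$ and $Y=\eta/L$. Laurent expansions are taken on the circle $|\zeta|^2=|q|$ with $t$ small; they agree with the expansions in powers of $t$. We have $\xi(1)=L$ and
$$
L-\xi(\zeta)=(1-\zeta)g(\zeta),\qquad g(\zeta)=1-\frac{\nu q}{\zeta}-\frac{qr}{\zeta-q},\qquad c\,g(1)=rV.
$$
Since $1/g$ contains no positive power of $\zeta$, Equation (\ref{eq:param}) gives
$$
Lt\,\Phi(\xi/L)=\nu\xi+\frac{rV}{(1-\zeta)g(\zeta)}
=\nu\xi+\frac{c}{1-\zeta}+\frac{c-rV}{\zeta}+\cdots,
$$
where the omitted powers of $\zeta$ are at most $-2$. Using $c-rV=q(\nu c+r^2)$ we obtain
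$$
[\eta-Lt\,\Phi(\xi/L)]_{\ge-1}=qU/\zeta.
$$
The non-negative part of this identity is the second equation in (\ref{eq:XY}). Replacing $\zeta$ with $q/\zeta$ turns the identity into the first one. This proves the claim.

Summing the formula for $W_k$, and noting that $g'/g=q(\nu+r)\zeta^{-2}+\cdots$, we get
$$
M=\frac{L}{qU}[\zeta^{-1}]\,\eta\left(\frac1{1-\zeta}-\frac{g'}{g}\right)
=\frac{L}{qU}\left(q-\nu q(\nu+r)-c\,\frac{g'(1)}{g(1)}\right)=\frac{LQ}{UV}.
$$

For $M_1$, let $\zeta_1,\zeta_2$ be the roots of $\zeta^2-q(1+\nu+r)\zeta+\nu q^2$, so that
$$
1-X=\frac{(1-\zeta)(1-\zeta_1/\zeta)(1-\zeta_2/\zeta)}{L\,(1-q/\zeta)}.
$$
Theorem \ref{th:bipartite} gives $\log(1+\widehat W)=\sum_{h\ge1}\bigl(q^h-q^{-h}(\zeta_1^h+\zeta_2^h-q^h)^2\bigr)/h$. Hence
$$
1+\widehat W=\frac{(1-\zeta_1\zeta_2/q)^2(1-\zeta_1^2/q)(1-\zeta_2^2/q)}{(1-\zeta_1)^2(1-\zeta_2)^2},
$$
which is the fraction in (\ref{eq:M}).
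\end{proof}

\paragraph{The singular surface.}
We now regard $x,t,w_i,M,M_i$ as rational functions of $(q,r,\nu)$. Write $p=\sqrt q$ and consider the region
$$
\Omega=\left\{(q,r,\nu):\ 0<q<1,\quad -1<\nu<0,\quad 0<r\le(1-\nu)\frac{1-p}{1+p}\right\}.
$$
Let $\Sigma\subset\Omega$ be the surface on which the last inequality is an equality. Derivatives with respect to $t$ are taken with $x$ and $\nu$ fixed.

\begin{theorem}\label{th:fold}
The functions $x,t,w_i,M,M_i$ are analytic on $\Omega$, and $x,t,M$ are positive.
\begin{enumerate}
\item[(a)] At each point of $\Omega\setminus\Sigma$ the functions $x,t,\nu$ are local coordinates, and $M+2t\,\partial_tM>0$.
\item[(b)] At each point of $\Sigma$ there are local coordinates $x,\nu,Z$, in which $\Omega$ is given by $Z\ge0$ and $t=t\an(x,\nu)\pm Z^2$. The expansions of $M_0$ and $M_1$ in powers of $Z$ have no linear term, and the coefficient of $Z^3$ in $M$ is not zero.
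\end{enumerate}
\end{theorem}

\begin{proof}
The identities between rational functions in this proof are verified by direct expansion. On $\Sigma$ we have
$$
L=\frac{2(1+\nu p^3)}{1+p},\quad U=\frac{2p(1-\nu)}{(1+p)^2}U_*,\quad
V=\frac{1-p}{1+p}V_*,\quad Q=\frac{2p(1-p)(1-\nu)}{(1+p)^2}Q_*,
$$
where
\begin{gather*}
U_*=2+\nu p(3-p^2),\qquad V_*=1+2p-\nu p^3(2+p),\\
Q_*=2+p+\nu p(3-2p^2-p^3)-\nu^2p^3(2+p).
\end{gather*}
Clearly $V_*>0$. The functions $U_*$ and $Q_*$ are concave in $\nu$ and positive at $\nu=0$, and at $\nu=-1$ they equal $(1-p)^2(2+p)$ and $2(1-p)$. So $L,U,V,Q$ are positive on $\Sigma$. They are also concave in $r$ and positive at $r=0$, hence positive on $\Omega$. This proves the first assertion.

For fixed $\nu$ we have
\begin{equation}\label{eq:jacobian}
\det\frac{\partial(t,xt)}{\partial(q,r)}=\Theta\cdot\frac{(1+\nu)(1-\nu q)^2+r(1+\nu q)^2}{(1-\nu)L^5},
\end{equation}
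where $\Theta=(1-\nu-r)^2-q(1-\nu+r)^2$. This factor is positive on $\Omega\setminus\Sigma$ and vanishes to first order on $\Sigma$. Differentiating (\ref{eq:M}) with $x$ and $\nu$ fixed gives
\begin{equation}\label{eq:Lambda}
\Lambda:=M+2t\,\partial_tM=\frac{(1-\nu)L^2\bigl((1+\nu)(1-q)+r\bigr)}{UV}.
\end{equation}
Thus $\Lambda$ is analytic and positive on all of $\Omega$, and (a) follows.

Along $\Sigma$, for fixed $\nu$,
\begin{equation}\label{eq:xcrit}
x=\frac{(1-p)^2V_*}{2p^3U_*},\qquad
\frac{dx}{dp}=-\frac{3(1-p^2)}{p^4U_*^2}\bigl(1+2\nu p(1-p^2)-\nu^2p^4\bigr).
\end{equation}
The last factor is concave in $\nu$ and takes the values $1$ and $(1-p)^3(1+p)$ at $\nu=0$ and $\nu=-1$, so it is positive. Hence $x,\nu,\Theta$ are local coordinates at a point of $\Sigma$. By (\ref{eq:jacobian}), $\partial t/\partial\Theta$ is $\Theta$ times a non-vanishing function. Therefore $t=t\an(x,\nu)\pm Z^2$, where $Z$ is $\Theta$ times a positive analytic function.

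Now $\partial_ZM=\pm Z(\Lambda-M)/t$. So $M$ has no linear term, and its first derivatives in $x,t,\nu$ are locally bounded. By (\ref{eq:reroot}), $t\,\partial_tM_0=w_0\,\partial M/\partial w_0$ is locally bounded too. Hence $M_0$ and $M_1$ have no linear term.

It remains to show that $\partial_Z\Lambda\neq0$ on $\Sigma$. The derivation $\delta=q(1-q)\partial_q+2pr\,\partial_r$ satisfies, on $\Sigma$,
$$
\delta U=-(1-p)^2U,\qquad \delta V=-2qV,\qquad \delta L=p(1-p)L.
$$
It follows that $\delta x=\delta t=0$ there, so $\delta$ is a non-zero multiple of $\partial_Z$. Finally,
$$
t\Lambda=(1-\nu)\,\frac{1+\nu+r/(1-q)}{1/q-\nu-r/(1-q)}
$$
has positive partial derivatives in $q$ and in $r$. Hence $\delta\Lambda>0$.
\end{proof}

\section{Equations for networks}\label{sec:equations}

We use the classical decomposition into series, parallel and polyhedral networks (see \cite{tutte} for maps and \cite{walsh,bgw} for graphs). As in \cite{nrr,weller}, we record whether the two poles have the same colour (type 0) or not (type 1). Pairs are written $f=(f_0,f_1)$, and we set $f_\pm=f_0\pm f_1$.

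Let $H_i(x,d_0,d_1)$ be the generating function of 3-connected coloured maps whose root edge has type $i$. Here $x$ marks the vertices not on the root edge, and $d_j$ marks the non-root edges of type $j$. If a monomial of $H_i$ has degree $n$ in $x$ and total degree $k$ in $d$, then
\begin{equation}\label{eq:degrees}
k\ge5,\qquad n\le k\le 3n.
\end{equation}
Define also $S(x,d)$ by
$$
S_\pm=\frac{xd_\pm^2}{1+xd_\pm}.
$$
Types add modulo 2 under series composition. So if $d$ counts all networks and $N$ counts the non-series ones, then $d_\pm=N_\pm/(1-xN_\pm)$, and the series networks are counted by $d-N=S(x,d)$.

We write $S'$ and $H'$ for the Jacobian matrices with respect to $d$. Both are symmetric; for $H'$ this is the argument leading to (\ref{eq:reroot}).

\paragraph{Maps.}
A plane network is a non-separable coloured map with at least two edges, with its root edge removed. Let $d_i$ count those of type $i$, where $x$ marks the vertices other than the poles and $z_j$ marks edges of type $j$. A plane network is a non-empty sequence, in parallel, of edges, series networks and polyhedral networks. Hence
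\begin{equation}\label{eq:Psi}
z_i=\Psi_i(x,d):=\frac{d_i}{1+d_i}-S_i(x,d)-H_i(x,d).
\end{equation}
A coloured map with at least one edge is obtained from its root block by placing a coloured map in each corner. The root block is a loop, a bridge, or a plane network together with the root edge. This gives
\begin{equation}\label{eq:blocks}
z_i=w_iM^2,\qquad M_0=z_0(1+x+xd_0),\qquad M_1=xz_1(1+d_1).
\end{equation}
We use (\ref{eq:blocks}) to define $z$ and $d$ as rational functions of $(q,r,\nu)$. By Theorem \ref{th:fold} they are analytic on $\Omega$ and have no linear term in $Z$ at $\Sigma$. So far we know that they satisfy (\ref{eq:Psi}) only when $x,t,\nu$ are small.

\paragraph{Graphs.}
Let $G(x,y)$, $C(x,y)$ and $B(x,y)$ be the exponential generating functions of arbitrary, connected and 2-connected bipartite planar graphs, where $x$ marks vertices and $y$ marks edges. A single edge counts as 2-connected. A \emph{network} is a connected bipartite graph with two distinguished unlabelled poles, which is planar and 2-connected once the poles are made adjacent. It has a unique proper colouring in which the first pole is black.

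Let $D_i(x,y)$ count the networks of type $i$, and let $N_i(x,y)$ count the non-series ones. Put $y_0=0$ and $y_1=y$. Parallel components are now unordered, at most one of them is an edge, and a 3-connected planar graph has two embeddings. Therefore
\begin{equation}\label{eq:D}
\log\frac{1+D_i}{1+y_i}=S_i(x,D)+\frac12H_i(x,D),\qquad i=0,1.
\end{equation}
Equivalently,
\begin{equation}\label{eq:N}
N_i=(1+y_i)\exp(S_i+H_i/2)-1-S_i.
\end{equation}
After substituting $D_\pm=N_\pm/(1-xN_\pm)$, the right-hand side of (\ref{eq:N}) is a series in $x,y,N_0,N_1$ with non-negative coefficients. The remaining equations are the usual ones:
\begin{equation}\label{eq:BCG}
B_y=\frac{x^2}{2}\,\frac{1+D_1}{1+y},\qquad C^\bullet=x\exp\bigl(B_x(C^\bullet,y)\bigr),\qquad G=\exp(C),
\end{equation}
where $C^\bullet=xC_x$.

For $y>0$, let $R(y)$ be the radius of convergence of $D_+$. It is positive by comparison with all planar networks, and finite because paths are networks.

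\begin{lemma}\label{le:finite}
For $0<x\le R(y)$ the series $D(x,y)$ and $H(x,D(x,y))$ converge, and
$$
xN_+<1,\qquad N_1\ge y(1+S_1).
$$
\end{lemma}

\begin{proof}
Let $x<R(y)$. The first inequality holds since $D_+$ is finite, and the second follows from (\ref{eq:N}). So $N_1$, $S_1$ and $D_1=N_1+S_1$ stay bounded as $x\to R(y)$. The same is true of $D_0$, because $S_1=x(N_0D_1+N_1D_0)\ge xyD_0$. Hence $D$ is finite at $R(y)$, both inequalities hold there, and $H$ is finite by (\ref{eq:D}).
\end{proof}

In particular $1+xD_\pm=1/(1-xN_\pm)$ is positive, so $S$ is analytic at $(x,D)$. The Jacobian matrices of the systems (\ref{eq:Psi}) and (\ref{eq:D}) are
$$
A_M=\diag\left(\frac1{(1+d_i)^2}\right)-S'-H',\qquad
A_G=\diag\left(\frac1{1+d_i}\right)-S'-\frac12H'.
$$
The next lemma is the comparison announced in the introduction. Part (a) will keep $\nu=z_0/z_1$ inside $(-1,0)$, and part (b) will exclude branch points for graphs.

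\begin{lemma}\label{le:compare}
Let $0<x\le R(y)$, $d=D(x,y)$ and $z=\Psi(x,d)$. Assume that $H'$ is finite and $A_M$ is positive semidefinite at $(x,d)$. Then
\begin{enumerate}
\item[(a)] $z_0<0<z_0+z_1$;
\item[(b)] $A_G-\diag\bigl(d_i/(1+d_i)^2\bigr)$ is positive semidefinite, and $A_G^{-1}$ has positive entries.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By (\ref{eq:D}) we have $z_0=d_0/(1+d_0)-\log(1+d_0)-H_0/2<0$. Put
$$
\epsilon=\frac1{1+xd_+},\qquad f=\max_i\frac{d_i}{1+d_i},
$$
so that $0<\epsilon<1$ and $S_+=(1-\epsilon)d_+$. For every vector $u$,
$$
u^{T}S'u=\frac12\sum_\pm u_\pm^2\bigl(1-(1+xd_\pm)^{-2}\bigr).
$$
Let $\mathbf 1=(1,1)^T$. By (\ref{eq:degrees}) we have $\mathbf 1^TH'd\ge5H_+$. We distinguish two cases.

Suppose that $f>1/2$, and take $u=\mathbf 1+d$. Since $d_\pm/(1+xd_\pm)=N_\pm$ and $d_i\ge N_i\ge0$,
$$
u^TS'u=2(1+d_+)(1-\epsilon^2)+\sum_i(d_i^2-N_i^2)\ge2(1+d_+)(1-\epsilon^2).
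$$
Also $u^TH'u\ge10H_+$. Thus $u^TA_Mu\ge0$ implies $(1+d_+)(1-\epsilon^2)+5H_+\le1$, that is, $(1+\epsilon)S_++5H_+\le\epsilon^2$. It follows that $S_++H_+\le\epsilon^2/(1+\epsilon)<1/2$, and so $z_+\ge f-S_+-H_+>0$.

Suppose that $f\le1/2$, and let $h=\mathbf 1^TH'\mathbf 1$. From $\mathbf 1^TA_M\mathbf 1\ge0$ we get
$$
\tfrac32f+h\le f(2-f)+h\le2\epsilon^2.
$$
In particular $f^2\le f/2\le\frac23\epsilon^2$, so that $f<\frac56\epsilon$ and $f+h/5\le\frac7{10}f+\frac25\epsilon^2<\epsilon$. Since $5H_+\le d_+h$ and $d_i/(1+d_i)\ge(1-f)d_i$, we conclude that $z_+\ge d_+(\epsilon-f-h/5)>0$.

(b) The off-diagonal entry of $S'$ is $\frac12\bigl((1-xN_-)^2-(1-xN_+)^2\bigr)>0$, so that of $A_G$ is negative. Moreover
$$
A_G=A_M+\tfrac12H'+\diag\bigl(d_i/(1+d_i)^2\bigr).
$$
Writing $|u|$ for the vector of absolute values, we get $u^TA_Gu\ge|u|^TA_G|u|\ge\sum_id_iu_i^2/(1+d_i)^2$. A positive definite $2\times2$ matrix with negative off-diagonal entries has an inverse with positive entries.
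\end{proof}

\section{Planar graphs}\label{sec:graphs}

We first show that the networks reach the surface $\Sigma$ exactly at their radius of convergence. We then carry the singular expansion to $B$, $C$ and $G$.

\subsection{3-connected components}

\begin{theorem}\label{th:H}
Fix $y>0$, and let $R=R(y)$ and $P=(R,D(R,y))$. At $P$ the matrix $H'$ is finite and $A_M$ is positive semidefinite. For real $(x,d)$ near $P$ and smaller than $P$ in each coordinate,
\begin{equation}\label{eq:Hsing}
H=H\an+H\si\varphi^{3/2},
\end{equation}
where $\varphi$ is analytic at $P$, positive at these points, and zero at $P$. At $P$ we have $\varphi_x<0$, and the vectors $H\si$ and $-\partial\varphi/\partial d$ are non-negative and non-zero.
\end{theorem}

\begin{proof}
For $0<\theta\le1$ let $P(\theta)=(\theta R,D(\theta R,\theta y))$. Its three coordinates increase strictly with $\theta$. By Lemma \ref{le:finite}, $H$ is analytic in the open box with corners $0$ and $P$, which contains $P(\theta)$ for $\theta<1$. We call $\omega\in\Omega\setminus\Sigma$ a \emph{lift} of $\theta<1$ if $(x,d)=P(\theta)$ at $\omega$, and the identity $z=\Psi(x,d)$ holds in a neighbourhood of $\omega$.

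As $\theta\to0$, the pair $z=\Psi(P(\theta))$ satisfies $z_1\sim\theta y$ and $z_0=O(\theta^3)$. Also $z_0<0$, by the first line of the proof of Lemma \ref{le:compare}. The substitutions (\ref{eq:Psi}) and $z=wM^2$ are invertible at the origin. The corresponding values of $x,t,-\nu$ are small and positive, with $q\sim t$ and $r\sim xt$. So small values of $\theta$ have lifts. Let $\theta^*\le1$ be maximal such that these extend to an analytic curve of lifts $\omega(\theta)$, $0<\theta<\theta^*$, and put $P^*=P(\theta^*)$.

\smallskip\noindent
\textit{Step 1: the matrix $A_M$.}
At a lift, $x,w_0,w_1$ are local coordinates. Let $J=\partial d/\partial w$. Then $A_MJ=\partial z/\partial w$, and since $z=wM^2$ this matrix has determinant $M^3\Lambda>0$. So $A_M$ is invertible at $P(\theta)$ for $\theta<\theta^*$. It is symmetric and tends to the identity as $\theta\to0$, hence it is positive definite.

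The inequality $\mathbf 1^TA_M\mathbf 1\ge0$ bounds the entries of $H'$ by 2. By monotone convergence, $H'$ is finite and $A_M$ is positive semidefinite at $P^*$. Thus Lemma \ref{le:compare} applies at $P(\theta)$ for all $\theta\le\theta^*$.

\smallskip\noindent
\textit{Step 2: a limit point in $\Omega$.}
Choose $\theta_j\uparrow\theta^*$ so that $\omega_j=\omega(\theta_j)$ converges to a point $\omega^*=(q^*,r^*,\nu^*)$. By Lemma \ref{le:compare}(a) we have $-1<\nu^*<0$, and $z_1$ has a positive limit. So does $x$. Recall that
$$
xqU=rV,\qquad z_1=\frac{qQ^2}{(1-\nu^2)UV^2}.
$$
The first relation shows that $q^*=0$ if and only if $r^*=0$, and in that case the second gives $z_1\to0$. Hence $q^*,r^*>0$. Also $q^*<1$, since otherwise $r^*=0$. Therefore $\omega^*\in\Omega$.

The matrix $J$ extends continuously to $\Sigma$, because $d$ has no linear term in $Z$. Near $\omega_j$, Equations (\ref{eq:Psi}) and (\ref{eq:blocks}) express $z$, then $M=1+M_0+M_1$, and then $w$ as functions of $(x,d)$. Their derivatives in $d$ stay bounded as $j\to\infty$, since $A_M$ is bounded and $M(\omega^*)>0$. So $J(\omega_j)^{-1}$ is bounded, and $J(\omega^*)$ is invertible.

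Near $\omega^*$ we define $\widehat H_i=d_i/(1+d_i)-S_i(x,d)-z_i$. This function agrees with $H_i(x,d)$ near each $\omega_j$.

\smallskip\noindent
\textit{Step 3: the limit point lies on $\Sigma$.}
Otherwise $x,d_0,d_1$ are local coordinates at $\omega^*$, and $\widehat H$ continues $H$ analytically to a neighbourhood of $P^*$. If $\theta^*<1$, the curve of lifts extends beyond $\theta^*$, a contradiction. If $\theta^*=1$, the implicit function theorem applies to (\ref{eq:D}), since $A_G$ is invertible by Lemma \ref{le:compare}(b). Then $D$ is analytic at $x=R$, contradicting Pringsheim's theorem.

\smallskip\noindent
\textit{Step 4: the expansion.}
By Theorem \ref{th:fold}(b), both $d$ and $\widehat H$ have the form $f\an+f\si Z^3$, where $f\an$, $f\si$ and $Z^2$ are analytic in $x,t,\nu$. As $J(\omega^*)$ is invertible, we can apply Lemma \ref{le:implicit} with $u=(x,d)$ and $v=(t,\nu,\widehat H)$. It gives
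$$
\widehat H=H\an(x,d)+H\si(x,d)\,\varphi(x,d)^{3/2},
$$
where $\varphi\sim Z^2$. Here $\varphi$ is the composition of $\pm(t-t\an)$ with a local diffeomorphism, so its gradient is not zero.

Suppose that $H\si(P^*)=0$, and let $Z$ vary with $x$ and $\nu$ fixed. Then $\widehat H=H\an(x,d)+O(Z^4)$. As in Step 2, up to $O(Z^4)$ the quantities $z$, $M$ and $w$ are analytic functions of $d$, the last one with Jacobian $J(\omega^*)^{-1}$. But $w$ is even in $Z$ and $d$ has no linear term. So $d$ has no cubic term, and neither does $M$. This contradicts Theorem \ref{th:fold}(b). Hence $H\si(P^*)\ne0$.

Let $\mathcal O$ be the intersection of a small ball centred at $P^*$ with the open box. It is convex, and (\ref{eq:Hsing}) holds near $P(\theta_j)\in\mathcal O$ for large $j$. Along a segment in $\mathcal O$ starting at this point, the identity persists as long as $\varphi>0$. It implies, for any two of the variables,
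\begin{equation}\label{eq:second}
\partial_a\partial_bH=\tfrac34H\si\,\varphi_a\varphi_b\,\varphi^{-1/2}+O(1).
\end{equation}
Since $H$ is analytic in $\mathcal O$, the segment cannot reach a zero of $\varphi$. So $\varphi>0$ and (\ref{eq:Hsing}) hold throughout $\mathcal O$. In particular $P^*\notin\mathcal O$, which means that $\theta^*=1$.

\smallskip\noindent
\textit{Step 5: signs.}
Since $\varphi>0$ on $\mathcal O$, no partial derivative of $\varphi$ at $P$ is positive. Since $H$ has non-negative coefficients, (\ref{eq:second}) gives $H\si(P)\ge0$. Let $\mathcal D=d_0\partial_{d_0}+d_1\partial_{d_1}$. By (\ref{eq:degrees}),
$$
(x\partial_x)^2H\le\mathcal D^2H\le9\,(x\partial_x)^2H.
$$
Together with (\ref{eq:second}), this shows that $\varphi_x(P)=0$ if and only if $\mathcal D\varphi(P)=0$. The gradient of $\varphi$ is not zero, so both are negative.
\end{proof}

\subsection{2-connected graphs}

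\begin{theorem}\label{th:B}
The series $D_0$ and $D_1$ have exponent $3/2$ along $R$, and $B$ has exponent $5/2$ along $R$. In particular
$$
b_n\sim\kappa_2\,n^{-7/2}\gamma_2^n\,n!,
$$
where $\kappa_2>0$ and $\gamma_2=1/R(1)$.
\end{theorem}

\begin{proof}
Fix $\bar y>0$ and let $\bar R=R(\bar y)$. Insert (\ref{eq:Hsing}) in (\ref{eq:D}) and apply Lemma \ref{le:implicit} with $u=(x,y)$ and $v=D$. The Jacobian matrix is $A_G$. For $x<\bar R$ and $y<\bar y$ close to these values we obtain
$$
D=D\an+D\si\psi^{3/2},
$$
where $D\si=\frac12A_G^{-1}H\si$ has positive entries at $(\bar R,\bar y)$. At this point the function $v^0$ of the lemma satisfies
\begin{equation}\label{eq:derivatives}
v^0_x=A_G^{-1}\bigl(S_x+\tfrac12H_x\bigr),\qquad v^0_y=D_y=\frac1{1+y}A_G^{-1}(0,1)^T.
\end{equation}
The first vector is non-negative, since $S_x=(N_0^2+N_1^2,\,2N_0N_1)$, and the second has positive entries. By Theorem \ref{th:H}, $\psi_x<0$ and $\psi_y<0$. So $\psi=0$ defines $x$ as an analytic function of $y$ with negative derivative.

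A network with $n$ labelled vertices has at most $3n+1$ edges, hence $R(y)$ is continuous. The expansion therefore continues $D$ along the real $x$-axis up to the curve $\psi=0$, for all real $y$ near $\bar y$. By Pringsheim's theorem this curve is $x=R(y)$. This proves (S1), and also $R'<0$.

For (S2), let $|x|=\bar R$ and $|y|=\bar y$, with $(x,y)\ne(\bar R,\bar y)$. The series $D_0$ contains the monomials $x^2y^4,x^3y^4,x^3y^5$, and $D_1$ contains $x^2y^3,x^2y^4,x^3y^5$. Hence $|D_i(x,y)|<D_i(\bar R,\bar y)$ for both $i$. Since $n\le k$ in (\ref{eq:degrees}), $H$ is analytic at $(x,D(x,y))$. As $|xN_\pm|<1$, the right-hand side of (\ref{eq:N}) is analytic at $(x,y,N(x,y))$.

Let $K$ be its Jacobian matrix with respect to $N$. At the points $(\theta\bar R,\theta\bar y)$, $0<\theta\le1$, the matrix $K$ is non-negative and
$$
I-K=\diag(1+D_i)\;A_G\;\frac{\partial D}{\partial N}
$$
is invertible, by Step 1 above. The spectral radius of $K$ is an eigenvalue, is continuous in $\theta$, and tends to 0 with $\theta$. So it is less than 1 at $\theta=1$. By entrywise domination it is less than 1 at $(x,y)$ as well. The implicit function theorem now continues $N$, and hence $D$, to a neighbourhood of $(x,y)$.

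Finally we integrate the first equation in (\ref{eq:BCG}) along the segment from $0$ to $y$. Since $R$ is strictly decreasing, the integrand is analytic when $|x|\le\bar R$ and $|y|<\bar y$, so (S2) passes to $B$. Near $(\bar R,\bar y)$ we may take $1-x/R(y)$ as the variable of integration, because $R'\ne0$. Termwise integration gives (S1) with exponent $5/2$. The estimate for $b_n$ follows from Theorem \ref{th:transfer}.
\end{proof}

\subsection{Connected and arbitrary graphs}

We must exclude a branch point in the equation for $C^\bullet$. This is again a consequence of the comparison with maps.

\begin{lemma}\label{le:critical}
For every $y>0$ we have $R(y)\,B_{xx}(R(y),y)<1$.
\end{lemma}

\begin{proof}
Let $x=R(y)$ and $s=xy$. Then $s<1$ by Lemma \ref{le:finite}. A 2-connected graph other than the single edge has at least as many edges as vertices, so $xB_{xx}\le s+y^2B_{yy}/x$. By (\ref{eq:derivatives}) and Lemma \ref{le:compare}(b),
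$$
(1+y)\,\partial_yD_1=(A_G^{-1})_{11}\le(1+D_1)^2/D_1.
$$
Differentiating (\ref{eq:BCG}) we get $B_{yy}\le x^2(1+1/D_1)/(2(1+y)^2)$. Counting only paths of odd length gives $D_1\ge y/(1-s^2)$ and $S_1\ge ys^2/(1-s^2)$. Hence
$$
xB_{xx}\le s+\frac{s(1+y-s^2)}{2(1+2y)}.
$$
The right-hand side is less than 1 if and only if
$$
y(5s-4)<(1-s)^2(2+s).
$$
By Lemma \ref{le:finite} we have $s(1+S_1)<1$, which gives $ys^3<(1-s)^2(1+s)$. This suffices, because $5s-4\le s^5\le s^3$.
\end{proof}

\begin{theorem}\label{th:main}
The series $C$ and $G$ have exponent $5/2$ along
\begin{equation}\label{eq:rho}
\rho(y)=R(y)\exp\bigl(-B_x(R(y),y)\bigr).
\end{equation}
In particular
$$
c_n\sim\kappa_1n^{-7/2}\gamma^nn!,\qquad g_n\sim\kappa\,n^{-7/2}\gamma^nn!,
$$
where $\gamma=1/\rho(1)$, $\kappa_1>0$ and $\kappa=\kappa_1\exp\bigl(C(\rho(1),1)\bigr)$.
\end{theorem}

\begin{proof}
By (\ref{eq:BCG}), $C^\bullet$ is the inverse of $u\mapsto u\exp(-B_x(u,y))$. By Lemma \ref{le:critical} this function has positive derivative on $[0,R(y)]$. So $C^\bullet$ is analytic along $[0,\rho(y))$, converges there by Pringsheim's theorem, and takes the value $R(y)$ at $\rho(y)$.

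The series $B_x$ has exponent $3/2$ along $R$, so $\rho$ is analytic. Apply Lemma \ref{le:implicit} to the equation $\log v-\log x-B_x(v,y)=0$, with $\varphi=1-v/R(y)$. The Jacobian is $1/R-B_{xx}>0$. The resulting function $\psi$ has $\psi_x<0$ and vanishes on $x=\rho(y)$. Thus $C^\bullet$ satisfies (S1) with exponent $3/2$.

The series $C^\bullet$ contains the monomials $x$, $x^2y$, $x^4y^3$ and $x^4y^4$. Hence at the points considered in (S2) we have $|C^\bullet|<R(\bar y)$. There $B_x$ is analytic at $(C^\bullet,y)$ and $|C^\bullet B_{xx}(C^\bullet,y)|<1$, so the implicit function theorem gives (S2).

Integrating $C^\bullet/x$ shows that $C$ has exponent $5/2$. The same holds for $G=\exp(C)$, with $G\si=e^{C}C\si$ on the singular curve. The estimates follow from Theorem \ref{th:transfer}.
\end{proof}

\section{Edges and components}\label{sec:laws}

Let $g_{n,k}$ be the number of bipartite planar graphs with $n$ vertices and $k$ edges. For $y>0$ define
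$$
\mu(y)=-\frac{y\rho'(y)}{\rho(y)},\qquad \lambda(y)=y\mu'(y),\qquad \kappa(y)=\frac{G\si(\rho(y),y)}{\Gamma(-5/2)}.
$$

\begin{theorem}
We have $\lambda(y)>0$, and $\mu$ is a bijection from $(0,\infty)$ onto $(1,2)$. Uniformly for $k/n$ in a compact subset of $(1,2)$,
$$
g_{n,k}\sim\frac{\kappa(y)}{\sqrt{2\pi\lambda(y)}}\;n^{-4}\rho(y)^{-n}y^{-k}\,n!,\qquad\hbox{where }\mu(y)=k/n.
$$
The number $X_n$ of edges in a random bipartite planar graph with $n$ vertices is asymptotically Gaussian, with
$$
\ex X_n\sim\mu(1)\,n,\qquad\var X_n\sim\lambda(1)\,n.
$$
\end{theorem}

\begin{proof}
The function $f(s)=-\log\rho(e^s)$ is the limit of $n^{-1}\log[x^n]C(x,e^s)$, hence convex. Moreover $f'(s)=\mu(e^s)$ and $f''(s)=\lambda(e^s)$. A connected bipartite planar graph with $n\ge3$ vertices has between $n-1$ and $2n-4$ edges. The extremes are attained by paths and, when $4$ divides $n$, by the Cartesian product of a 4-cycle and a path. These graphs have at least $n!/48$ labellings. So $f(s)=s+O(1)$ as $s\to-\infty$, and $f(s)=2s+O(1)$ as $s\to\infty$. By convexity $f'$ has limits 1 and 2.

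To see that $f''>0$ we use a local form of the argument behind Marcinkiewicz's theorem on characteristic functions. Since $C$ has non-negative coefficients, Theorem \ref{th:transfer} implies $\operatorname{Re}f(s)\le f(\operatorname{Re}s)$ near the real axis. Suppose that $f''(s_0)=0$. As $f$ is analytic and not affine,
$$
f(s_0+s)=f(s_0)+f'(s_0)s+as^j+O(s^{j+1}),\qquad a\ne0,\quad j\ge3.
$$
There is a non-real $u$ of modulus 1 with $au^j=|a|$. The inequality then fails at $s_0+\epsilon u$ for small $\epsilon>0$, a contradiction.

Now compute $g_{n,k}/n!$ by Cauchy's formula on the circle of radius $y=e^s$. By Theorem \ref{th:transfer}, only a small arc around the positive axis contributes. On this arc
$$
f(s+i\phi)-f(s)-i\phi k/n=-\lambda(y)\phi^2/2+O(\phi^3),
$$
and Laplace's method gives the estimate. The Gaussian law follows from Theorem \ref{th:transfer} at $\bar y=1$ and the Quasi-powers Theorem \cite[Theorem IX.8]{fs}.
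\end{proof}

\begin{theorem}
Let $a=C(\rho(1),1)$. The number of components of a random bipartite planar graph, minus one, converges in distribution to a Poisson law with mean $a$. In particular, the probability of being connected tends to $e^{-a}$.
\end{theorem}

\begin{proof}
The graphs with $j$ components are counted by $C^j/j!$. This series has exponent $5/2$ along $\rho$, and its singular coefficient at $y=1$ is $a^{j-1}C\si/(j-1)!$. That of $G$ is $e^aC\si$. The result follows from Theorem \ref{th:transfer}.
\end{proof}

\section{Concluding remarks}\label{sec:conclude}

The table compares our constants with those for all planar graphs, taken from \cite{bgw,gn}.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{|l|c|c|c|c|}
\hline
\hbox{Class}&\gamma&\gamma_2&\hbox{Edges per vertex}&\hbox{Prob.\ connected}\\
\hline
\hbox{Planar}&27.227&26.184&2.213&0.963\\
\hline
\hbox{Bipartite planar}&10.205&9.140&1.656&0.902\\
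\hline
\end{array}
$$

There is an independent check of the parametrization. Solving $x=1$ and $d_0=0$ numerically on $\Sigma$ gives $d_1\approx0.415$. This agrees with the radius of convergence $0.41501$ found in \cite{nrr} for 3-connected bipartite maps.

If $y_0$ is allowed to be positive, Equation (\ref{eq:D}) describes the Ising model on labelled planar graphs. Theorem \ref{th:maps} still applies, but in the ferromagnetic range the second factor in (\ref{eq:jacobian}) can vanish. We expect a phase transition where the two singular surfaces meet, but we have not proved it. Another natural question is the number of bipartite graphs embeddable in a fixed surface.

\section*{Appendix}

We give here the equations from which the constants are computed. Along the curve of lifts in the proof of Theorem \ref{th:H}, we can eliminate $H$ between (\ref{eq:Psi}) and (\ref{eq:D}). At its limit point on $\Sigma$ we get
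\begin{equation}\label{eq:final}
2\log\frac{1+d_i}{1+y_i}=\frac{d_i}{1+d_i}+S_i(x,d)-z_i,\qquad i=0,1.
\end{equation}
These are two equations in $p$ and $\nu$. Here $x=R(y)$ is given by (\ref{eq:xcrit}), and $d$ is obtained from (\ref{eq:blocks}) with
\begin{gather*}
z_1=\frac{2p^3Q_*^2}{(1+\nu)U_*V_*^2},\qquad z_0=\nu z_1,\qquad M=\frac{2(1+\nu p^3)Q_*}{U_*V_*},\\
M_1=\frac{x}{1-\nu^2}\left(\frac{(1-\nu p^2)^3\bigl(1+3p+\nu p^2(3+p)\bigr)}{(1-p)V_*^2}-1\right).
\end{gather*}
To evaluate (\ref{eq:rho}) we also need $B_x$. As in \cite{cfks}, it can be obtained from maps with a distinguished vertex.

\begin{lemma*}
Along the curve of lifts and at its limit point,
$$
B_x=\frac{W-\log M}{2}+\frac{z_0}{4}
+x\sum_i\left(\frac{3d_i}{2}+\frac{d_iS_i}{4}-\frac{\log(1+d_i)}2-(1+d_i)\log\frac{1+d_i}{1+y_i}\right),
$$
where
$$
W=\log L-x\log V-\frac{rL}{U}-\frac\nu U\left(\frac q2\bigl(1-(\nu+r)^2\bigr)-qr+\frac{r(1-q)(1-\nu-r)}{1-\nu}\right).
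$$
\end{lemma*}

\begin{proof}
By analytic continuation it is enough to work near the origin. Since $S'$ and $H'$ are symmetric, there are series $T^S$ and $T^H$, vanishing at $d=0$, whose gradients in $d$ are $x^2S/2$ and $x^2H/2$. The first depends only on $xd$, so $T^S_x=\frac x2\sum_id_iS_i$. We have
\begin{equation}\label{eq:Bexplicit}
B=\frac{x^2}2\sum_i\left(d_i-(1+d_i)\log\frac{1+d_i}{1+y_i}\right)+T^S+\frac12T^H\qquad\hbox{at }d=D.
\end{equation}
Indeed, the right-hand side is stationary in $d$ by (\ref{eq:D}). So its derivative in $y$ is the one in (\ref{eq:BCG}), and it vanishes at $y=0$. In the same way,
$$
F=\frac{x^2}2\sum_i\bigl((1+d_i)w_iM^2+\log(1+d_i)-d_i\bigr)+T^S+T^H+\frac x2w_0M^2+x(\log M-M+1)
$$
is stationary in $d$ and in $M$, by (\ref{eq:Psi}) and (\ref{eq:blocks}). Hence $w_i\,\partial F/\partial w_i=xM_i/2$. Thus $F$ counts unrooted coloured maps, up to exchange of colours and weighted by the inverse of the number of automorphisms, and $F_x=\sum_{k\ge1}W_k/k$. By stationarity,
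$$
F_x=\log M-\frac{z_0}2+x\sum_i\bigl(\log(1+d_i)-d_i\bigr)+T^S_x+T^H_x.
$$
Differentiating (\ref{eq:Bexplicit}) in $x$ and eliminating $T^H_x$ gives the formula for $B_x$, with $W=F_x$. Finally, in the notation of the proof of Theorem \ref{th:maps},
$$
\sum_{k\ge1}\frac{W_k}k=\log L-\frac1{qU}[\zeta^{-1}]\,\xi'\eta\,\bigl(\log(1-\zeta)+\log g(\zeta)\bigr).
$$
The first logarithm is handled by taking residues at $0$ and $q$, and the second by taking residues at $1$ and $\infty$. The sum is the stated expression.
\end{proof}

For $y=1$, Newton's method applied to (\ref{eq:final}) gives
\begin{gather*}
p\approx0.73700,\qquad\nu\approx-0.01735,\qquad d_0\approx0.12379,\qquad d_1\approx1.03092,\\
R(1)\approx0.109408,\qquad B_x(R(1),1)\approx0.110215,
\end{gather*}
whence $\gamma_2\approx9.140$ and $\gamma\approx10.205$. Implicit differentiation in $y$ gives $\mu(1)\approx1.656$. For the components we use $C=C^\bullet-C^\bullet B_x(C^\bullet,y)+B(C^\bullet,y)$, which follows from (\ref{eq:BCG}), together with (\ref{eq:Bexplicit}). The term $T^H$ lies between $0$ and $xT^H_x/4\approx1.5\cdot10^{-6}$, and we find $a\approx0.1034$.

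\end{document}
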